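\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Lm}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\vec\Phi}
\newcommand{\bs}{\vec\Psi}
\newcommand{\bn}{\vec n}
\newcommand{\bH}{\vec H}
\newcommand{\pro}{\pi_{\vec n}}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Constrained Willmore Surfaces\\ with Non-Integrable Multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} {\it We study branch points of constrained Willmore immersions into $\R^{m\ge3}$ at which the Lagrange multiplier is not integrable. For poles of order at least three, we obtain an asymptotic expansion of the immersion, and we find that the blow-up order of the mean curvature is quantized by the order of the pole. As a consequence, unless the surface is totally umbilic, the pole has order at most $\theta+1$ at a point of density $\theta$. This bound is sharp, and it decides a conjecture of Y.~Bernard. For almost every double pole we prove that the Gauss map is H\"older continuous.}

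\section{Introduction}

\subsection{Preliminaries}

Let $\bp$ be a conformal immersion of a plane domain into $\R^{m\ge3}$, with induced metric $\ex^{2\la}|dz|^2$, Gauss map $\bn$, and normal projection $\pro$. Its mean curvature vector and Weingarten vector are $\bH=2\ex^{-2\la}\p_z\p_{\bar z}\bp$ and $\bH_0=2\ex^{-2\la}\pro\p_z^2\bp$. The immersion is {\it constrained Willmore} if
\begin{equation}\label{cw}
\ex^{-2\la}\,\pro\,\mathrm{div}\,\pro\nabla\bH+2\,\Re\big((\bH\cdot\overline{\bH_0})\bH_0\big)=\ex^{-2\la}\,\Re(\bH_0f)
\end{equation}
for an anti-holomorphic function $f$, the {\it multiplier}. This is the Euler-Lagrange equation of the Willmore energy $\int|\bH|^2d\mathrm{vol}$ in a fixed conformal class. It is invariant, with the same $f$, under M\"obius transformations of $\R^m$ \cite{BPP,BuPP}.

Point singularities of Willmore surfaces ($f\equiv0$) were analyzed by Kuwert and Sch\"atzle \cite{KS1,KS2}, by Rivi\`ere \cite{Ri1}, and by Bernard and Rivi\`ere \cite{BR}. Bernard \cite{Be} extended the theory to (\ref{cw}) under the assumption that $f$ is integrable, that is, has at most a simple pole. His main theorem is an expansion of $\bp$ at a branch point of density $\theta$. It is governed by an integer $a\le\theta-1$, and for $a>0$ its first non-harmonic term has the form $|z|^{2\theta}\Re(\vec Cz^{-a})$. He left non-integrable multipliers as an open problem. He conjectured that poles of order greater than three admit no $W^{2,2}$ solution, and he noted that he knew no example with a double pole.

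Later work includes finer expansions for Willmore surfaces \cite{MR}, estimates for inhomogeneous Willmore equations \cite{BWW}, constraints on area, volume and total mean curvature \cite{SW}, and the study of Willmore ends \cite{LY}. To our knowledge, the problem of non-integrable multipliers has remained open. It is the subject of this paper.

\subsection{Main Results}

\subsubsection{Setting}

We consider a conformal immersion $\bp\in C^\infty(D^2\setminus\{0\})$ which solves (\ref{cw}) on the punctured disk, and which satisfies near the origin
\begin{equation}\label{hyp}
\nabla\bn\in L^2,\qquad|\bp|\simeq|z|^\theta,\qquad\ex^\la\simeq|z|^{\theta-1}
\end{equation}
for an integer $\theta\ge1$, the {\it density}. This is the setting of \cite{Be}, without the hypothesis on $f$. The last two conditions follow from the first when $\bp$ has finite area and tends to $\vec0$ at the origin; see \cite{MS,KL} and \cite[Section 1.2]{Be}. Our notation is collected in the Appendix. In particular, $\mathrm O_1$ denotes a remainder estimate that may be differentiated once.

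\subsubsection{Local asymptotic expansion}

\begin{Th}\label{main}
Let $\bp$ satisfy (\ref{cw}) and (\ref{hyp}), and let $f$ have a pole of order $N+2\ge3$ at the origin. Suppose that the image of $\bp$ does not lie in a plane or in a round two-sphere. Then there is an integer $J\ge1$ such that
\[
a:=JN\le\theta-1,
\]
and such that, for some $\alpha>0$,
\begin{equation}\label{exp}
\begin{split}
\bp={}&\Re\Big(\vec A\,\Big(z^\theta+\sum_{j=1}^{\theta-a}b_jz^{\theta+j}\Big)\Big)\\
&+|z|^{2\theta}\sum_{j=0}^J\vec C_j\,z^{-N(J-j)}\,\bar z^{-Nj}+\mathrm O_1\big(|z|^{2\theta-a+\alpha}\big).
\end{split}
\end{equation}
Here $b_j\in\C$, and $\vec A\in\C^m\setminus\{0\}$ satisfies $\vec A\cdot\vec A=0$. The vectors $\vec C_j=\overline{\vec C_{J-j}}\in\C^m$ are orthogonal to $\Re\vec A$ and $\Im\vec A$, and $\vec C_0\ne\vec0$. The Gauss map extends continuously to the origin, with $|\bn-\bn(0)|\lesssim|z|^{\theta-a}$, and
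\begin{equation}\label{energy}
\int_{|z|<s}|\bH|^2\,d\mathrm{vol}\;\simeq\;\int_{|z|<s}|\nabla\bn|^2\;\simeq\;s^{2(\theta-a)}\qquad\text{as }s\to0.
\end{equation}
\end{Th}

Thus $\bH$ blows up like $|z|^{-a}$ in quadratic mean, and $a$ has to be a positive multiple of $N$. When $J=1$, which is forced if $2N\ge\theta$, the second sum in (\ref{exp}) has the form found in \cite{Be}.

\subsubsection{The order of the pole}

Planes and round spheres solve (\ref{cw}) for every $f$. For all other surfaces, Theorem \ref{main} gives $N\le\theta-1$.

\begin{Co}\label{bound}
Let $\bp$ satisfy (\ref{cw}) and (\ref{hyp}). If $f$ has a pole of order at least $\theta+2$, then the image of $\bp$ lies in a plane or in a round two-sphere. At an unbranched point, this applies to every pole of order at least three.
\end{Co}

\subsubsection{Double poles}

Call $c\in\C$ {\it non-resonant} if, for every $j\in\Z$, all real zeros of the quartic polynomial
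\[
\Pi_j(\tau):=\big|2(j+i\tau)^2-2\theta^2-c\big|^2-|c|^2
\]
are simple.

\begin{Th}\label{double}
Almost every $c\in\C$ is non-resonant. Let $\bp$ satisfy (\ref{cw}) and (\ref{hyp}), with $\bar f=cz^{-2}+\mathrm O(|z|^{-1})$ and $c$ non-resonant. Then for some $\alpha>0$ and some $\vec A\ne\vec0$,
\[
|\nabla\bn|\lesssim|z|^{\alpha-1}\qquad\text{and}\qquad\bp=\Re(\vec Az^\theta)+\mathrm O_1(|z|^{\theta+\alpha}).
\]
\end{Th}

\subsubsection{Surfaces of specific types}

The following examples are classical surfaces: inverted minimal ends, and Bryant's catenoid cousins \cite{Br2,BP}. We only compute their multipliers.

\begin{Prop}\label{examples}
In $\R^3$, there are solutions of (\ref{cw}) and (\ref{hyp}), not totally umbilic, of the following kinds.
\begin{itemize}
\item[(i)] The density $\theta\ge2$ is arbitrary, and the pole has any prescribed order in $\{3,\dots,\theta+1\}$.
\item[(ii)] $\theta=1$, $f=(\beta^2-1)\bar z^{-2}$, and $|\nabla\bn|\simeq|z|^{\beta-1}$, for any prescribed $\beta\in(0,1)$.
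\end{itemize}
\end{Prop}

Corollary \ref{bound} is therefore sharp for every $\theta$. Once planes and spheres are set aside, Bernard's conjecture is true for $\theta\le2$ and false for every $\theta\ge3$. By (ii), the estimate $|\nabla\bn|\lesssim|z|^{-\epsilon}$ of \cite{Be} fails for double poles, and non-integer exponents occur.

\subsubsection{Method and open questions}

As explained in \cite{Be}, the conservative system used there does not extend through the origin when $f$ is not integrable. We use a different identity. For a pole of order at least three, the flat metric $|f||dz|^2$ turns the punctured disk into an asymptotically conical end. There, Bryant's quartic differential \cite{Br1} divided by the multiplier defines a stress tensor whose trace is the energy density. This tensor is almost divergence-free and almost non-negative. It yields a monotonicity formula like that of one-dimensional varifolds \cite{Al}, and then a power decay of the energy. The closest earlier identities we know are Rivi\`ere's entropies for isothermic surfaces \cite{Ri2}. A Fourier analysis next shows that the energy decays either at a quantized rate or faster than every power. In the latter case, a uniqueness theorem of Rellich type, proved in the Appendix, shows that the surface is totally umbilic.

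We do not treat essential singularities of $f$, nor resonant double poles. The latter include all real $c$, and hence the examples (ii). We control only one derivative of the remainder in (\ref{exp}), whereas \cite{Be} controls more in the integrable case. Finally, the examples (i) have $J=1$ and also solve (\ref{cw}) with $f\equiv0$. We do not know whether $J\ge2$ occurs.

\section{Proof of the Theorems}

\subsection{Fundamental results and reformulation}

Let $w$ be any local complex coordinate, and write $\p=\p_w$, $D=\pro\p$, $\bar D=\pro\pb$. With $\la$ and $f$ computed in this coordinate, set
\begin{gather*}
\ell:=\p\la,\quad h:=\tfrac12\ex^\la\bH,\quad\ka:=\tfrac12\ex^\la\bH_0,\quad p:=Dh-\ell h,\quad q:=\tfrac14\bar f,\\
e:=|\ka|^2+|h|^2=\tfrac18|\nabla\bn|^2,\qquad k:=|\ka|^2-|h|^2.
\end{gather*}
The fields $h,\ka,p$ are normal, and $h$ is real. The holomorphic differential $q\,dw^2$ and the measures with densities $e$ and $k$ do not depend on the coordinate. For every normal field $\xi$,
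\begin{equation}\label{frame}
\begin{gathered}
\p\pb\bp=\ex^\la h,\qquad\p^2\bp=2\ell\,\p\bp+\ex^\la\ka,\\
\p\xi=D\xi-2\ex^{-\la}\big[(\xi\cdot h)\p\bp+(\xi\cdot\ka)\pb\bp\big].
\end{gathered}
\end{equation}
The Gauss and Ricci equations read
\begin{equation}\label{gauss}
\pb\ell=k,\qquad(\bar DD-D\bar D)\xi=2(\xi\cdot\ka)\bar\ka-2(\xi\cdot\bar\ka)\ka.
\end{equation}
Since $D\bH=2\ex^{-\la}p$, the definition of $p$, the Codazzi equation, and (\ref{cw}) form the first-order system
\begin{equation}\label{sys}
Dh=p+\ell h,\qquad\bar D\ka=p-\bar\ell\ka,\qquad\bar Dp=\bar\ell p-2(h\cdot\bar\ka)\ka+\Re(\bar q\ka).
\end{equation}
Eliminating $p$ gives the form of (\ref{cw}) used in \cite{BuPP}:
\begin{equation}\label{kappa}
\bar D^2\ka=\big(\bar\ell^{\,2}-\pb\bar\ell-2h\cdot\bar\ka\big)\ka+\Re(\bar q\ka).
\end{equation}
We begin with two facts of a standard kind.

\begin{Lm}\label{epsreg}
For every $\Lambda$ there are $\eps_0>0$ and constants $C_j$ with the following property. If a smooth solution on $\overline B_1$ satisfies $|q|\le\Lambda$, $\mathrm{osc}\,\la\le\Lambda$ and $\int_{B_1}e\le\eps_0$, then on $B_{1/2}$, for all $j\ge0$,
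\[
|\nabla^j(h,\ka,p)|^2\le C_j\int_{B_1}e,\qquad|\nabla^j\ell|+|\nabla^j(\ex^{-\la}\p\bp)|\le C_j.
\]
\end{Lm}
\pf Suppose first that $e\le64$ on a disk of fixed size; all bounds below are interior. By (\ref{gauss}), $\ell$ is bounded in $W^{1,s}$ for all $s<\infty$. For a cut-off $\eta$, write $\eta^2|p|^2=\eta^2p\cdot(\bar Dh-\bar\ell h)$, integrate by parts, and use (\ref{sys}). This gives $\int\eta^2|p|^2\le C\int e$.

By (\ref{frame}) and (\ref{sys}), $U=(h,\ka,p)$ solves $\pb U=\mathcal BU$. Here $\mathcal B$ is real-linear, with entries polynomial in $q,\ell,h,\ka,\ex^{-\la}\p\bp$ and their conjugates. The derivatives $\pb\ell$ and $\nabla(\ex^{-\la}\p\bp)$ are such polynomials too. Elliptic bootstrapping bounds all derivatives of these quantities. The linear estimates for $\pb U=\mathcal BU$ then give $|\nabla^jU|^2\le C_j\int e$.

In general, let $w_0$ maximize $(1-|w|)^2e(w)$. If the maximum is at least $4$, rescale the disk of radius $e(w_0)^{-1/2}$ about $w_0$ to the unit disk. There $e\le4$, $e(0)=1$ and $|q|\le\Lambda$, so that $1\le C\eps_0$. This is false for small $\eps_0$. Hence $e\le64$ on $B_{3/4}$.\fin

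\begin{Lm}\label{iso}
Consider a conformal immersion of the punctured disk with $\int e<\infty$. Let $d(s)$ and $L(s)$ be the diameter and the length of the loop $\bn(\{|z|=s\})$. For small $s$,
\[
\Big|\int_{|z|<s}k\,\Big|\le C\,d(s)L(s)\le C\,L(s)^2.
\]
\end{Lm}
\pf We may assume that $d(s)L(s)$ is small, and so is $d(s)$. The Gauss curvature form, whose density is $-4k$, is the pull-back under $\bn$ of the curvature form of the tautological plane bundle over the Grassmannian. The latter form is closed, with periods in $2\pi\Z$. Choose $s_i\to0$ with $L(s_i)\to0$, and close up $\bn|_{\{s_i<|z|<s\}}$ with two geodesic cones. We find that $4\int_{s_i<|z|<s}k$ lies within $C(d(s)L(s)+L(s_i)^2)$ of $2\pi\Z$. As the integral is small, the nearest period is $0$.\fin

\subsection{Preliminary estimates: from critical to subcritical}

\subsubsection{A stress tensor}

Assume that $\frac12\le|q|\le2$, and that Lemma \ref{epsreg} applies on the unit disk about each point considered. Put
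\[
\hat e(w):=\int_{B_1(w)}e,\qquad S:=\frac2q\big(\ka\cdot Dp-p\cdot D\ka\big)-2\,\ka\cdot h.
\]
Then $e+|S|\le C\hat e$. Write $w-w_0=r\ex^{i\phi}$.

\begin{Lm}\label{stress}
Let $\chi=\chi(r)$ be a test function, and let $X:=\chi\,(w-w_0)$. Then
\begin{equation}\label{virial}
\int\chi e+\int\frac{r\chi'}2\big(e+\Re(\ex^{2i\phi}S)\big)=2\Re\int X\ell k+\mathrm O\Big(\int|X|(|q'|+\hat e)\hat e\Big).
\end{equation}
For every test function $\beta\ge0$ supported in $\{r>0\}$, and for both signs,
\begin{equation}\label{pos}
\int\beta\big(e\pm\Re(\ex^{2i\phi}S)\big)\ge-C\int\Big(|\nabla\beta|+\beta\big(r^{-1}+|\ell|+|q'|+\hat e\big)\Big)\hat e.
\end{equation}
\end{Lm}
\pf Let $g:=\Re(\bar q\ka)$. We apply $\pb$ to $\ka\cdot Dp-p\cdot D\ka$, commute derivatives, and insert (\ref{sys}). The terms $p\cdot Dp$ cancel, and so do those containing an undifferentiated $\bar\ell$. By (\ref{gauss}), the commutators and the terms containing $\p\bar\ell=k$ are quartic. Hence
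\begin{align*}
\pb(\ka\cdot Dp-p\cdot D\ka)&=\ka\cdot Dg-g\cdot D\ka+\mathrm O(\hat e^2)\\
&=\tfrac12q'|\ka|^2+q\big(\ka\cdot D\bar\ka-\tfrac12\p|\ka|^2\big)+\mathrm O(\hat e^2).
\end{align*}
From (\ref{sys}) we also have
\[
\ka\cdot D\bar\ka=\ka\cdot\bar p-\ell|\ka|^2,\quad\pb(\ka\cdot h)=p\cdot h+\ka\cdot\bar p,\quad p\cdot h=\tfrac12\p|h|^2-\ell|h|^2.
\]
The factor of $q$ above thus equals $\pb(\ka\cdot h)-\frac12\p e-\ell k$, and
\[
\pb S+\p e=-2\ell k+\frac{q'}q|\ka|^2+\mathrm O(\hat e^2).
\]
Testing with $X$ gives (\ref{virial}), because $\p X=\chi+\frac12r\chi'$ and $\pb X=\frac12r\chi'\ex^{2i\phi}$.

To prove (\ref{pos}), let $\equiv$ denote equality modulo terms
\[
\p F_1+\pb F_2+\mathrm O\big((|\ell|+|q'|+\hat e)\hat e\big)\qquad\text{with }|F_1|+|F_2|\le C\hat e.
\]
Set $G:=h-2q^{-1}Dp$. Moving derivatives across products and using (\ref{sys}), we get
\[
S\equiv-2\ka\cdot G,\qquad|Dp|^2\equiv|\bar Dp|^2\equiv|g|^2,\qquad h\cdot Dp\equiv-p\cdot p\equiv\ka\cdot\bar Dp\equiv\ka\cdot g.
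\]
Since $\Re(\ka/q)=g/|q|^2$, it follows that
\[
|G|^2=|h|^2-4\Re(q^{-1}h\cdot Dp)+4|q|^{-2}|Dp|^2\equiv|h|^2.
\]
Up to the error allowed in (\ref{pos}), the left-hand side of (\ref{pos}) therefore equals $\int\beta\,|\bar\ka\mp\ex^{2i\phi}G|^2\ge0$.\fin

The term $\ell k$ will be handled by a symmetrization familiar from the Euler equations \cite{Sc}. For a Lipschitz function $X$,
\begin{equation}\label{sym}
\Big|\iint_{\Omega^2}\frac{X(w)k(w)k(w')}{w-w'}\Big|=\frac12\Big|\iint_{\Omega^2}\frac{X(w)-X(w')}{w-w'}k(w)k(w')\Big|\le\mathrm{Lip}(X)\Big(\int_\Omega e\Big)^2.
\end{equation}

\subsubsection{Monotonicity}

\begin{Lm}\label{mono}
For every $\Lambda$ there are $\eps_1,R_0,C>0$ with the following property. If a smooth solution on $\overline B_R$, $R\ge R_0$, satisfies $\frac12\le|q|\le2$, $\mathrm{osc}\,\la\le\Lambda$ and $E:=\int_{B_R}e\le\eps_1$, then
\[
\int_{B_s}e\le CE\,\frac sR\qquad\text{for }0<s\le R.
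\]
\end{Lm}
\pf Fix a large $\rho_0\ge10$ and put $\delta:=\rho_0^{-2}$. Assume $R\ge2\rho_0$ and $0<E<\min\{\eps_0,\delta/2\}$. Let $(w_0,\rho_1)$ maximize $(R-|w|)s^{-1}\int_{B_s(w)}e$ over all $(w,s)$ with $\rho_0\le s\le(R-|w|)/2$. Put
\[
d:=R-|w_0|,\qquad\Theta:=\frac1{\rho_1}\int_{B_{\rho_1}(w_0)}e,\qquad\rho_2:=\delta\min\{d,1/\Theta\}.
\]
We claim that $\Theta\rho_2\le2E$. Since $2E<\delta$, this gives $\Theta d\le2E/\delta$. By maximality, the lemma follows for $s\ge\rho_0$, and Lemma \ref{epsreg} then covers smaller $s$.

The claim is clear if $\rho_1\ge\rho_2$. Let $\rho_1<\rho_2$; the constants below do not depend on $\rho_0$. By maximality,
\[
\int_{B_s(w)}e\le2\Theta s\qquad\text{for }w\in B_{d/2}(w_0),\quad\rho_0\le s\le d/4.
\]
On $B_{d/2}(w_0)$ we thus have $\hat e\le2\Theta\rho_0$. There, Cauchy's estimate gives $|q'|\le C/d$, and Green's formula gives
\[
\ell(w)=\frac1\pi\int_{B_d(w_0)}\frac{k(w')}{w-w'}+\mathrm O(1/d).
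\]
For $w\in B_{2\rho_2}(w_0)$ and $\rho_0\le s\le\rho_2$, summing over dyadic annuli yields
\begin{equation}\label{far}
\frac1d+\int_{B_d(w_0)\setminus B_s(w)}\frac{e(w')}{|w-w'|}\le C\Theta\log\frac{2\rho_2}s+\frac{C\delta}{\rho_2}\le\frac{C\delta}{\sqrt{s\rho_2}}.
\end{equation}
The disk $B_{\rho_0}(w)$ contributes at most $C\Theta\rho_0^2\le C/\rho_2$ to $\ell(w)$. Hence $|\ell|+|q'|+\hat e\le C\rho_2^{-1/2}$ on $B_{2\rho_2}(w_0)$.

Let $\varphi$ be non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\rho\in[\rho_1,\rho_2]$, set $\chi=\varphi(r/\rho)$ and $I(\rho)=\int\chi e$. By (\ref{virial}),
\[
I-\rho I'=\int\frac{r\chi'}2\big(e-\Re(\ex^{2i\phi}S)\big)+2\Re\int X\ell k+\mathrm O\Big(\int|X|(|q'|+\hat e)\hat e\Big).
\]
Note that $\int_{B_{2\rho}(w_0)}\hat e\le C\Theta\rho$. By (\ref{pos}), the first term is at most $C\Theta\rho^{1/2}$. The last is at most $C\Theta\rho\cdot\delta\rho_0\rho/\rho_2$. In the middle term, the part of $\ell$ generated by $B_{3\rho}(w_0)$ contributes at most $C(\Theta\rho)^2$, by (\ref{sym}). The rest contributes at most $C\Theta\rho\cdot\delta\sqrt{\rho/\rho_2}$, by (\ref{far}). Altogether,
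\[
-\Big(\frac I\rho\Big)'\le\frac{C\Theta}\rho\Big(\rho^{-1/2}+\rho_0^{-1}\sqrt{\rho/\rho_2}\Big).
\]
Integrating, $\Theta\le I(\rho_1)/\rho_1\le E/\rho_2+C\Theta\rho_0^{-1/2}$. For large $\rho_0$, this is the claim.\fin

\subsubsection{Decay of the energy}\label{cone}

From now until the end of Section \ref{mainres}, $f$ has a pole of order $N+2\ge3$. All geometric quantities refer to the inverted immersion $\bs:=\bp/|\bp|^2$, which solves (\ref{cw}) with the same $f$. By (\ref{hyp}), $|\bs|\simeq|z|^{-\theta}$ and $|\p_z\bs|\simeq|z|^{-\theta-1}$.

The energy $\int e$ is still finite. Indeed, $|\ka|$ is M\"obius invariant. The circular mean of $\log|z^{\theta+1}\p_z\bs|$ is a bounded function of $\log|z|$, so its derivative tends to $0$ along a sequence. Integrating $\Delta\la=4(|\ka|^2-|h|^2)$ over the corresponding annuli bounds $\int|h|^2$.

We use the coordinate $w=r\ex^{i\phi}=c_0z^{-N/2}$, which ranges over the cone
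\[
\mathcal C:=\{r>R_*,\ \phi\in\R/N\pi\Z\}.
\]
For a suitable constant $c_0$, we have in this coordinate
\begin{equation}\label{conedata}
q=1+\mathrm O_1(r^{-2/N}),\qquad\la=(\sigma-1)\log r+v,\qquad\sigma:=\frac{2\theta}N,\qquad v\in L^\infty.
\end{equation}
For odd $N$, $w$ is defined only up to sign. The integrands in Lemma \ref{stress}, with $w_0=0$, are nevertheless single-valued.

Let $E(R):=\int_{r>R}e$. For large $r=|w|$, Lemma \ref{mono} applies on $B_{r/2}(w)$ and gives
\begin{equation}\label{morrey}
\int_{B_s(w)}e\le C\,\frac sr\,E(r/2)\quad\text{for }s\le r/2,\qquad\text{and so}\quad\hat e\le\frac CrE(r/2).
\end{equation}
In particular $|\Delta\la|\lesssim1/r$. Interior estimates on disks of radius $\sqrt r$ then give $|\ell|\lesssim r^{-1/2}$.

Since $v$ is bounded, its Laplacian in the $z$-disk has no singular part at the origin. Thus, with $k$ computed in the coordinate $z$ and $s_0$ small and fixed,
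\begin{equation}\label{cauchy}
\p_zv=\frac1\pi\int_{|z'|<s_0}\frac{k(z')}{z-z'}+\mathrm O(1).
\end{equation}

\begin{Lm}\label{decay}
(i) There is $\mu>0$ such that $E(R)\lesssim R^{-2\mu}$.

(ii) If $|\bn-\bn_\infty|\lesssim r^{-\mu}$ for a constant $\bn_\infty$ and some $\mu>0$, then $E(R)\lesssim R^{-2\mu}$ for this $\mu$.
\end{Lm}
\pf Let $\chi_R:=1-\varphi(r/R)$. We use $\chi=\chi_R-\chi_{R'}$ in (\ref{virial}), and let $R'\to\infty$. The term containing $\chi_{R'}'$ disappears, because $\hat e$ is integrable. By (\ref{conedata}) and (\ref{morrey}), the errors in (\ref{virial}) and (\ref{pos}) are $\mathrm o(1)E(R/2)$ as $R\to\infty$.

We have $2\Re(w\ell)=\sigma-1+r\p_rv$. In the coordinate $z$, the contribution of $r\p_rv$ is $-\frac4N\Re\int\chi z\,\p_zv\,k$. Split the integral in (\ref{cauchy}) into the region $\{r>R/2\}$ and its complement. The function $\chi z$ is Lipschitz in $z$, uniformly in $R$ and $R'$, so the first region contributes $\mathrm O(E(R/2)^2)$ by (\ref{sym}). On the support of $\chi$, the rest of $z\p_zv$ is bounded by
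\begin{equation}\label{rest}
C|z|+C\int\min\{1,|z|/|z'|\}\,e(z'),
\end{equation}
which tends to $0$ with $z$. We have shown that
\[
E(2R)\le\int\chi_Re\le(\sigma-1)\int\chi_Rk+\mathrm o(1)E(R/2).
\]
Let $d(\rho)$ and $L(\rho)$ now refer to the circle $r=\rho$. By Lemma \ref{iso} and Cauchy-Schwarz,
\[
\Big|\int\chi_Rk\Big|\le C\int_R^{2R}d(\rho)L(\rho)\frac{d\rho}\rho,\qquad\int_R^{2R}L(\rho)^2\frac{d\rho}\rho\le C\big(E(R)-E(2R)\big).
\]
Using $d\le L$ and filling the hole, we obtain $E(2R)\le\gamma E(R/2)$ for a fixed $\gamma<1$ and all large $R$. This proves (i). In case (ii) we use $d(\rho)\lesssim\rho^{-\mu}$ instead. For every $\eps>0$ and all large $R$, we get $E(2R)\le C_\eps R^{-2\mu}+\eps E(R/2)$. Iterating this with $\eps<4^{-2\mu}$ proves (ii).\fin

\subsection{Main results}\label{mainres}

\subsubsection{Preparation}

We first fix, once and for all, an exponent $\alpha\in(0,\min\{1,2/N\})$ such that
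\begin{equation}\label{alpha}
|q-1|+r|\nabla v|+\sqrt{\hat e}\lesssim r^{-\alpha}.
\end{equation}
Only the term $r|\nabla v|\simeq|z\p_zv|$ needs justification. In (\ref{cauchy}), the region corresponding to $B_{r/4}(w)$ contributes at most
\[
C\int_{B_{r/4}(w)}\frac{r\,e(w')}{|w-w'|}\le CE(r/2)\log r,
\]
by (\ref{morrey}). The rest is bounded by (\ref{rest}). Both decay like a power of $r$, by Lemma \ref{decay}(i).

Suppose now that
\begin{equation}\label{Hmu}
E(R)\lesssim R^{-2\mu}
\end{equation}
for some $\mu>0$. By (\ref{morrey}) and Morrey's Dirichlet growth theorem, $\bn$ has a limit $\bn_\infty$, and $|\bn-\bn_\infty|\lesssim r^{-\mu}$. Let $\pi_\infty$ be the corresponding normal projection, and let $u:=\pi_\infty\bs$. For large $r$,
\begin{equation}\label{hess}
|\nabla u|\simeq r^{\sigma-1}|\bn-\bn_\infty|,\qquad|\nabla^2u|\lesssim r^{-1}|\nabla u|+r^{\sigma-1}\sqrt e.
\end{equation}
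The second estimate follows from (\ref{frame}) and (\ref{alpha}), and it also holds with $\bs$ in place of $u$. Applying Morrey's theorem again gives the scale-invariant H\"older bounds
\begin{equation}\label{holder}
\nabla u=\mathrm O_{1/2}(r^{\sigma-1-\mu}),\qquad\nabla\bs=\mathrm O_{1/2}(r^{\sigma-1}).
\end{equation}

\subsubsection{How the order of the pole controls the decay}

\begin{Prop}\label{improve}
Let (\ref{Hmu}) hold for some positive $\mu\notin\frac2N\Z$, and put $\alpha':=\alpha/42$. Then one of the following holds.
\begin{itemize}
\item[(i)] $E(R)\lesssim R^{-2(\mu+\alpha')}$.
\item[(ii)] There are an integer $J\ge1$ with $0<\sigma-2J<\mu+\alpha'$, and vectors $\vec c_j=\overline{\vec c_{J-j}}$ with $\vec c_0\ne\vec0$, such that
\begin{equation}\label{uexp}
u=\sum_{j=0}^J\vec c_j\,w^{2(J-j)}\bar w^{2j}+\mathrm O_1(r^{\sigma-\mu-\alpha'}).
\end{equation}
\end{itemize}
\end{Prop}
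\pf If $\mu>\sigma$, then $u$ has a limit at infinity, which we subtract. In either case $u=\mathrm O(r^{\sigma-\mu})$. Let $t:=\log r$ and $y:=r^{-\sigma}u$. On the half-cylinder $\{t>T\}$, (\ref{hess}) and (\ref{holder}) give
\begin{equation}\label{ybound}
\|y\|_{W^{2,2}}+\|y\|_{C^{1,1/2}}\lesssim\ex^{-\mu T}.
\end{equation}
Below, $\|\cdot\|_T$ is the $L^2$ norm on $\{t>T\}$.

\smallskip\noindent{\it Step 1: the equation for $y$.} The last equation in (\ref{sys}), with (\ref{frame}) and (\ref{alpha}), shows that $\ex^\la\Re\ka=\pb(\ex^\la p)+\mathrm O(r^{-\alpha}\ex^\la\sqrt{\hat e})$. Since $\p^2u-2\ell\,\p u=\ex^\la\pi_\infty\ka$, we get
\[
r^{2-\sigma}\,\Re\Big(\p^2u-\frac{\sigma-1}w\p u\Big)=r^{2-\sigma}\,\pb(\ex^\la\pi_\infty p)+\mathrm O\big(r^{-\alpha}(r\sqrt{\hat e}+r^{-\mu})\big).
\]
We have $\|r\sqrt{\hat e}\|_T\lesssim\ex^{-\mu T}$, and $2w\p=\p_t-i\p_\phi$. The equation thus becomes
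\[
\ex^{-2i\phi}\big((\p_t-i\p_\phi)^2-\sigma^2\big)y+\ex^{2i\phi}\big((\p_t+i\p_\phi)^2-\sigma^2\big)y=F^0+\p_tF^1+\p_\phi F^2,
\]
with $\|F^0\|_T+\|F^1\|_T+\|F^2\|_T\lesssim\ex^{-(\mu+\alpha)T}$.

To remove the derivative from $F^1$, set $Y(t,\phi):=\int_t^\infty\ex^{t-t'}y(t',\phi)\,dt'$. Then $y=(1-\p_t)Y$, and $Y$ satisfies (\ref{ybound}). Expand $Y=\sum_jY_j(t)\ex^{ij\phi}$, with $j\in\frac2N\Z$. With $A_j:=(\p_t+j)^2-\sigma^2$, we obtain
\begin{equation}\label{rec}
\|A_{j+4}Y_{j+4}+A_{-j}Y_j\|_T\le C(1+|j|)\,\ex^{-(\mu+\alpha)T}.
\end{equation}

\smallskip\noindent{\it Step 2: high modes.} For $g\in W^{1,2}(T,\infty)$ and $\gamma\ge0$,
\[
\|g'\mp\gamma g\|_T^2=\|g'\|_T^2+\gamma^2\|g\|_T^2\pm\gamma|g(T)|^2.
\]
Let $j\ge\sigma+1$ and $B_j:=\|A_{-j}Y_j\|_T$. Applying this identity with $\gamma=j+\sigma$ and $\gamma=j-\sigma$ gives
\[
\|A_jY_j\|_T\le B_j,\qquad j^2\|Y_j\|_T+\|Y_j\|_{W^{2,2}(T,\infty)}\le CB_j.
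\]
By (\ref{rec}), then, $B_j\le B_{j+4}+Cj\ex^{-(\mu+\alpha)T}$. By (\ref{ybound}), $\sum B_j^2\lesssim\ex^{-2\mu T}$. For any $M\ge1$, one of $B_{j+4},\dots,B_{j+4M}$ is thus at most $CM^{-1/2}\ex^{-\mu T}$, and so
\[
B_j\le C\ex^{-\mu T}\big(M^{-1/2}+jM^2\ex^{-\alpha T}\big).
\]
Choosing $M\simeq\ex^{2\alpha T/5}$ gives $B_j\le Cj\ex^{-(\mu+\alpha/5)T}$.

Fix $\mu'\in(\mu+\frac\alpha6,\mu+\frac\alpha5)$ outside $\frac2N\Z$. Since $Y_{-j}=\overline{Y_j}$, we have shown that $\sum_{|j|\ge\sigma+1}\|Y_j\|_T^2\lesssim\ex^{-2\mu'T}$, and that each of these modes is $\mathrm O(\ex^{-\mu'T})$ in $W^{2,2}(T,\infty)$.

\smallskip\noindent{\it Step 3: low modes.} Finitely many modes remain. We treat them in descending order, reading (\ref{rec}) as an ordinary differential equation for $Y_j$. Its characteristic exponents $j\pm\sigma$ lie in $\frac2N\Z$. By variation of constants,
\[
Y_j=Y_j^0+\mathrm O(\ex^{-\mu'T})\qquad\text{in }W^{2,2}(T,\infty),
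\]
where $Y_j^0$ is a sum of polynomials in $t$ times $\ex^{-\nu t}$, with $\nu\in\frac2N\Z$ and $\nu<\mu'$. By (\ref{ybound}), $\nu>\mu$, so there is at most one such $\nu$. Put $Y_j^0=0$ for the high modes. Comparing decay rates in (\ref{rec}), we find
\begin{equation}\label{hom}
A_{j+4}Y_{j+4}^0+A_{-j}Y_j^0=0\qquad\text{for all }j.
\end{equation}

Suppose that $Y^0:=\sum Y_j^0\ex^{ij\phi}$ is not zero. In a class of indices modulo $4$ that occurs in $Y^0$, let $j_+$ and $j_-=j_+-4J$ be the largest and the smallest index. By (\ref{hom}), $A_{-j_+}Y^0_{j_+}=0$ and $A_{j_-}Y^0_{j_-}=0$. Hence both $\nu+j_+$ and $\nu-j_-$ belong to $\{\pm\sigma\}$. Their sum is positive, so
\[
j_\pm=\pm2J,\qquad\nu=\sigma-2J.
\]
In particular, only one class occurs. The roots of $A_{-j_+}$ are simple, so $Y^0_{j_+}$ is a constant multiple of $\ex^{-\nu t}$. For $-2J\le j<2J$ we have $|\nu+j|<\sigma$, so (\ref{hom}) propagates this property to every $Y_j^0$. With $y^0:=(1-\p_t)Y^0$, the function $r^\sigma y^0$ is therefore a real polynomial as in (\ref{uexp}), with $J\ge0$ and $\vec c_0\ne\vec0$.

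\smallskip\noindent{\it Step 4: conclusion.} We know that $\|Y-Y^0\|_T\lesssim\ex^{-\mu'T}$, and that $y-y^0=(1-\p_t)(Y-Y^0)$ satisfies (\ref{ybound}). Mollifying at a scale $\delta<1$ gives
\[
|y-y^0|+|\nabla_{t,\phi}(y-y^0)|\lesssim\delta^{1/2}\ex^{-\mu t}+\delta^{-3}\ex^{-\mu't}.
\]
For $\delta^{7/2}=\ex^{-(\mu'-\mu)t}$, this is $\mathrm O(\ex^{-(\mu+\alpha')t})$. If $y^0\ne0$, $J\ge1$ and $\nu<\mu+\alpha'$, we have (ii); in this case $\mu<\sigma$, so nothing was subtracted from $u$. In all other cases $|\nabla u|\lesssim r^{\sigma-1-\mu-\alpha'}$, and (i) follows from (\ref{hess}) and Lemma \ref{decay}(ii).\fin

\subsubsection{End of the proof of Theorem \ref{main}}

We start from Lemma \ref{decay}(i) and apply Proposition \ref{improve} repeatedly. Each time (i) occurs, $\mu$ may be increased by at least $\alpha'/2$. Hence either (ii) occurs at some stage, or $E$ decreases rapidly.

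\paragraph{Rapid decay.} By Lemma \ref{epsreg} and (\ref{frame}), $h$, $\ka$ and $\nabla\pro$ decrease rapidly with all their derivatives. We pass to local coordinates $W=\int\sqrt q\,dw$, in which $q=1$. They are unique up to $W\mapsto\pm W+\text{const}$, so that $\ka$, computed in these coordinates, is a well-defined map $\mathcal C\to\C^m$. Interior estimates for $\Delta\la=4k$ give $\nabla^j\ell=\mathrm O(r^{-1-j})$.

On normal fields, $\bar D=\pb-(\pb\pro)$. Hence (\ref{kappa}) reads
\[
\big(\pb^2-\tfrac12\big)\ka=\tfrac12\bar\ka+F,\qquad F=V_0\ka+V_1\pb\ka,
\]
where the matrices $V_0,V_1$ and their derivatives are $\mathrm O(r^{-2})$. Applying $\p^2-\frac12$ and using the conjugate equation, we get
\[
\Big(\p^2\pb^2-\tfrac12(\p^2+\pb^2)\Big)\ka=\big(\p^2-\tfrac12\big)F+\tfrac12\bar F.
\]
In the variables $x_1+ix_2=2W$, the operator on the left is $\Delta^2-\p_{x_1}^2+\p_{x_2}^2$. The only third derivative on the right is $\p^2\pb\ka$. Proposition \ref{rellich} therefore shows that $\ka=0$ near the puncture.

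By (\ref{kappa}), the pair $U=(\ka,\bar D\ka)$ associated with $\bp$ satisfies $|\pb U|\le C|U|$ locally on the punctured disk. Carleman's unique continuation theorem for this inequality gives $\ka\equiv0$. So $\bp$ is totally umbilic, which we have excluded.

\paragraph{Alternative (ii).} Put $a:=JN$ and $b:=\theta-a$. Since $\sigma>2J$, we have $b\ge1$. Moreover $r^{2J-\sigma}\simeq|z|^b$. By (\ref{uexp}) and (\ref{hess}), $|\bn-\bn_\infty|\lesssim|z|^b$. By Lemma \ref{decay}(ii), both (\ref{Hmu}) and (\ref{holder}) hold with $\mu=\sigma-2J$.

Identify the oriented limiting tangent plane with $\C$ by an orthonormal basis $\vec e_1,\vec e_2$, and write $\bs=(Z,u)$. Then $|Z|\simeq|z|^{-\theta}$ and $|\p_zZ|\simeq|z|^{-\theta-1}$. Conformality means that $\p_zZ\,\overline{\p_{\bar z}Z}=-\p_zu\cdot\p_zu$. By (\ref{holder}),
\[
F:=\p_{\bar z}(z^\theta Z)=\mathrm O_{1/2}(|z|^{2b-1})=\mathrm O_{1/2}(|z|^{b-1/2}).
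\]
The function $\frac1\pi z^{b+1}\int F(z')\,z'^{\,-b-1}(z-z')^{-1}$ has the same $\p_{\bar z}$-derivative as $z^\theta Z$. It is $\mathrm O(|z|^{b+1/2})$, hence $\mathrm O_1(|z|^{b+1/2})$ by Schauder estimates on dyadic annuli. Thus
\[
z^\theta Z=g(z)+\mathrm O_1(|z|^{b+1/2}),\qquad g\text{ holomorphic},\quad g(0)\ne0.
\]
We now invert:
\[
\bp=\frac{(Z,u)}{|Z|^2+|u|^2}=\Big(\frac1{\bar Z}\,,\frac u{|Z|^2}\Big)\big(1+\mathrm O_1(|z|^{2b})\big).
\]
Inserting the Taylor expansion of $1/g$, and (\ref{uexp}) with $w^2=c_0^2z^{-N}$, gives (\ref{exp}) for a new $\alpha>0$, with $\vec A=(\vec e_1+i\vec e_2)/g(0)$. The pointwise bound on the Gauss map of $\bp$ follows from (\ref{exp}).

The transformation rule of $\bH$ under inversion gives
\[
|h_{\bp}|\le|h_{\bs}|+\ex^\la|\pro\bs|\,|\bs|^{-2}.
\]
We have $|\pro\bs|\lesssim|u|+|\bn-\bn_\infty||\bs|\lesssim|z|^b|\bs|$. In the coordinate $z$, the last term above is therefore $\mathrm O(|z|^{b-1})$. With (\ref{Hmu}), this proves the upper bounds in (\ref{energy}).

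Finally, the second sum in (\ref{exp}) contains the monomial $\vec C_0z^b\bar z^\theta$, so its Laplacian is not zero. Testing $\Delta\bp=2\ex^{2\la}\bH$ against rescalings of a fixed test function supported in an annulus gives the lower bounds.\fin

\subsection{Special cases}

\subsubsection{Double poles: proof of Theorem \ref{double}}

The discriminant of $\Pi_j$ is a polynomial in $(\Re c,\Im c)$, and we check that it does not vanish identically. For $j\ne0,\pm\theta$ and $c=0$, the four roots $i\tau=\pm j\pm\theta$ are distinct. In the remaining cases the assertion is read off from
\begin{align*}
\tfrac14\Pi_0&=(\tau^2+\theta^2)(\tau^2+\theta^2+\Re c),\\
\tfrac14\Pi_{\pm\theta}&=\tau\big(\tau^3+(4\theta^2+\Re c)\tau\mp2\theta\,\Im c\big).
\end{align*}
So the resonant values form a null set.

We now work with $\bp$ itself, in the coordinate $w=t+i\phi=-\log z$. Then $q=c/4+\mathrm O(\ex^{-t})$, and $\la=-\theta t+v$ with $v$ bounded. The function $\epsilon(t):=\int_{|t'-t|<2}e$ is integrable. By Lemma \ref{epsreg}, $h$, $\ka$ and their derivatives are $\mathrm O(\sqrt{\epsilon(t)})$.

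Let $v_0(t)$ be the circular mean of $v$. We have $v_0''=\mathrm O(\epsilon)$. By Lemma \ref{iso}, also $v_0'(t)=-\frac2\pi\int_{t'>t}k=\mathrm O(\epsilon)$. On functions of zero circular mean, the Green function of the cylinder decays like $\ex^{-|t|}$. Thus $v-v_0$ and its first two derivatives are bounded by $C\ex^{-t}+C\int\ex^{-|t-t'|}\epsilon(t')\,dt'$. The coefficient $\bar\ell^{\,2}-\pb\bar\ell-2h\cdot\bar\ka$ in (\ref{kappa}) therefore equals $\theta^2/4$, up to an error bounded by an integrable function of $t$.

Choose a parallel orthonormal normal frame $\vec\nu_1(t),\dots,\vec\nu_{m-2}(t)$ along the line $\phi=0$. For a normal field $\xi$, let $[\xi]$ be the vector with components $\xi(t,\phi)\cdot\vec\nu_j(t)$. Since $\bn$ oscillates by $\mathrm O(\sqrt\epsilon)$ on each circle, we have $|[\xi]|\simeq|\xi|$, and (\ref{frame}) gives $\pb[\xi]=[\bar D\xi]+\mathrm O(\epsilon|\xi|)$. By (\ref{kappa}), $U:=([\ka],[\bar D\ka],[\bar\ka],[D\bar\ka])$ thus satisfies
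\[
\|\p_tU-\mathcal AU\|\le\epsilon_1(t)\|U\|\qquad\text{in }L^2(S^1),
\]
where $\epsilon_1$ is integrable and $\mathcal A$ has constant coefficients.

On the Fourier mode $j$, $\mathcal A$ acts as $\mathrm{diag}(j,j,-j,-j)$ plus a fixed matrix. The characteristic polynomial of this $4\times4$ matrix at $i\tau$ is $\frac14\Pi_j(\tau)$. Hence $L^2(S^1)$ splits into an exponentially stable part, an exponentially unstable part, and a finite-dimensional central part. By non-resonance, $\ex^{t\mathcal A}$ is bounded on the central part.

Since $U(t)\to0$, we may integrate the unstable and central components from infinity. For $t\ge T$ and a fixed $\delta>0$, this gives
\[
\|U(t)\|\le C\ex^{-\delta(t-T)}\|U(T)\|+C\int_T^\infty\epsilon_1\|U\|.
\]
So $\sup_{t\ge T+T_0}\|U\|\le\frac12\sup_{t\ge T}\|U\|$ for a fixed $T_0$ and all large $T$, and $U$ decays exponentially.

Let $E(T):=\int_{t>T}e$. From $e=2|\ka|^2-k$ and Lemma \ref{iso}, we get $E\le C\ex^{-\delta'T}-CE'$ for some $\delta'>0$. Hence $E$ decays exponentially, and Lemma \ref{epsreg} gives $|\nabla\bn|\lesssim|z|^{\alpha-1}$. The bounded function $z^{1-\theta}\p_z\bp$ then has its $\p_{\bar z}$-derivative in $L^s$ for some $s>2$. It is thus H\"older continuous, which proves the expansion after decreasing $\alpha$.\fin

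\subsubsection{Surfaces of specific types: proof of Proposition \ref{examples}}

(i) For $1\le b\le\theta-1$, consider the minimal end
\[
\Re\int\big(1-g^2,\,i(1+g^2),\,2g\big)\eta\,dz,\qquad g=z^b,\quad\eta=z^{-\theta-1}-\delta_{2b,\theta}\,z^{-1}.
\]
All residues are real, so it is single-valued. Its Hopf differential $\Omega\,dz^2$ is a constant multiple of $g'\eta\,dz^2$, and has a pole of order $\theta+2-b$. For $f=i\bar\Omega$, both sides of (\ref{cw}) vanish. The inverted end satisfies (\ref{hyp}); its energy is finite by the argument which opens Section \ref{cone}.

(ii) Consider the catenoid cousin
\[
\bp=\frac{\big((1-\beta^2)(1+|z|^{2\beta})z\,,\;4\beta|z|^{1+\beta}\big)}{(1-\beta)^2+(1+\beta)^2|z|^{2\beta}}\in\C\times\R.
\]
Use the coordinate $t+i\phi=\log z$, and let $\ex^\la$ be the distance to the axis. Differentiation gives
\[
\la'=\cos\omega,\qquad\Phi_3'=\ex^\la\sin\omega,\qquad\text{where}\quad\tan\frac\omega2=\frac{2\beta\ex^{\beta t}}{1-\beta+(1+\beta)\ex^{2\beta t}}.
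\]
So $\bp$ is conformal. As multiples of the unit normal,
\[
4h=\omega'+\sin\omega,\qquad4\ka=\omega'-\sin\omega=-2\beta/\cosh(\beta t).
\]
For real constant $q$, equation (\ref{kappa}) reduces to $\ka''=(1+4q)\ka-8\ka^3$. This holds with $4q=\beta^2-1$, that is, with $f=(\beta^2-1)\bar z^{-2}$. Finally, $\sqrt e\simeq\ex^{\beta t}$ as $t\to-\infty$, so $|\nabla\bn|\simeq|z|^{\beta-1}$.\fin

\appendix
\section{Appendix}

\subsection{Notational Conventions}

The dot product on $\C^m$ is complex bilinear. Integrals without a measure are taken with respect to area in the coordinate at hand. We write $a\lesssim b$ if $a\le Cb$ near the puncture, and $a\simeq b$ if $a\lesssim b\lesssim a$.

In either coordinate $\zeta=z$ or $\zeta=w$, $g=\mathrm O_1(|\zeta|^\gamma)$ means $|g|+|\zeta||\nabla g|\lesssim|\zeta|^\gamma$. Likewise, $g=\mathrm O_{1/2}(|\zeta|^\gamma)$ means $|g|+|\zeta|^{1/2}[g]\lesssim|\zeta|^\gamma$, where $[g]$ is the $C^{0,1/2}$ seminorm on the disk of radius $|\zeta|/16$ about $\zeta$. A function on $\mathcal C$ decreases rapidly if it is $\mathrm O(r^{-j})$ for all $j$.

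\subsection{A Uniqueness Theorem of Rellich Type}

Let $\mathcal C$ and $q$ be as in Section \ref{cone}. All derivatives are taken in the local coordinates $x=x_1+ix_2=2\int\sqrt q\,dw$. Put
\[
P(\zeta):=(\zeta_1^2+\zeta_2^2)^2-\zeta_1^2+\zeta_2^2,\qquad\mathcal Du:=(u,\nabla u,\nabla^2u,\nabla\Delta u).
\]
For a polynomial $Q$, we abbreviate $Q(\nabla)u$ to $Qu$. The derivatives of $P$ are denoted $P^{(\gamma)}$.

\begin{Prop}\label{rellich}
Let $u:\mathcal C\to\C^m$ decrease rapidly with all its derivatives. If $|Pu|\lesssim r^{-2}|\mathcal Du|$, then $u=0$ for large $r$.
\end{Prop}

The proof is a Carleman estimate, built from Tr\`eves' inequality \cite{Tr} and H\"ormander's comparison of polynomials \cite{Ho}. The real zeros of $P$ obstruct radial weights; compare the exceptional decay rates of Herbst and Skibsted \cite{HS}. These zeros lie in $\{|\zeta_2|\le|\zeta_1|\}$. We use a piecewise smooth weight whose gradient avoids this region.

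Call a pair $(\eta,\vartheta)$ of unit vectors of $\R^2$ {\it admissible} if $|\eta_2|\ge\frac32|\eta_1|$ and $|\det(\eta,\vartheta)|\ge\frac1{10}$. Let $\tilde P(\zeta,t):=\sum_{|\gamma|\ge0}t^{|\gamma|}|P^{(\gamma)}(\zeta)|$.

\begin{Lm}\label{symbol}
There is $C$, and for every $\eps>0$ there is $\delta>0$, with the following property. Let $(\eta,\vartheta)$ be admissible, and let $s,t>0$ and $\zeta\in\C^2$ satisfy $|\Re\zeta+s\eta|+t\le\delta s$. Then
\begin{gather}
\min\{t,1\}^2\big(1+|\zeta|^2+|\zeta||\zeta\cdot\zeta|\big)+\tilde P(\zeta,t)\le C\sum_{n\ge0}t^n|\p_\vartheta^nP(\zeta)|,\label{sa}\\
\sum_{n\ge1}t^n|\p_\eta^nP(\zeta)|\le\eps\tilde P(\zeta,t)\qquad\text{if }s\le\delta.\label{sb}
\end{gather}
\end{Lm}
\pf In the variables $a=\zeta_1-i\zeta_2$ and $b=\zeta_1+i\zeta_2$,
\[
P=a^2b^2-\tfrac12(a^2+b^2),\qquad aP_a=2P+b^2,\qquad bP_b=2P+a^2.
\]
The second derivatives $2b^2-1$, $4ab$, $2a^2-1$ dominate $1+|\zeta|^2$. Together with the first derivatives, they dominate $|\zeta||ab|$. So the first term in (\ref{sa}) is at most $C\tilde P$.

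For the rest we argue by compactness. Take a sequence of data with $|\Re\zeta+s\eta|+t=\mathrm o(s)$. Along a subsequence, the admissible pairs converge to a pair again called $(\eta,\vartheta)$, and the polynomials $\omega\mapsto P(\zeta+t\omega)/\tilde P(\zeta,t)$ converge to some $Q\not\equiv0$. It suffices to show that $Q$ does not vanish identically on $\R\vartheta$, and that $\p_\eta Q=0$ if $s\to0$. Both are clear when $Q$ is constant.

\smallskip\noindent{\it Case 1: $\zeta\to\infty$.} If $s\to0$, then $|P(\zeta)|\simeq|\zeta|^4$ and $Q$ is constant. In general, assume by symmetry that $|b|\ge|a|$. Then $t=\mathrm o(|b|)$. At the points $\zeta+t\omega$ with $\omega$ bounded, we have $|a|^2\le|P_a|$, hence $|bP_b|\le2|P|+|P_a|$. It follows that $Q$ is a polynomial in $\omega_1-i\omega_2$ alone. It cannot vanish on a real line.

\smallskip In the other cases $\zeta\to\zeta^0$ and $t\to0$. If $P(\zeta^0)\ne0$, then $Q$ is constant. So let $P(\zeta^0)=0$.

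\smallskip\noindent{\it Case 2: $\zeta^0=0$.} Solving $P=0$ for $\zeta_1^2$, we see that near the origin $|P|\simeq|\zeta_1-g(\zeta_2)||\zeta_1+g(\zeta_2)|$. Here $g$ is odd and holomorphic, with real Taylor coefficients and $g'(0)=1$. Thus $\Re g(\zeta_2)=(1+\mathrm o(1))\Re\zeta_2$. As $|\eta_2|>|\eta_1|$, both factors are $\gtrsim s$, and the larger one is $\gtrsim|\zeta|$. On the other hand, $\tilde P-|P|\lesssim t|\zeta|$. So $Q$ is constant.

\smallskip If $\zeta^0\ne0$, then at $\zeta^0$ we have $ab\ne0$, $P_a=b^2/a$ and $P_b=a^2/b$. Hence $Q=c_1+c_2\nabla P(\zeta^0)\cdot\omega$ for some constants $c_1,c_2$.

\smallskip\noindent{\it Case 3: $\Re\zeta^0\ne0$.} Here $s\not\to0$. Suppose that $\p_\vartheta P(\zeta^0)=0$. Then $|P_a|=|P_b|$, so $|a|=|b|$. This means that $\zeta^0$ is a complex multiple of a real vector, and so $\zeta^0=c\eta$ with $\Re c\ne0$. But $P(\zeta^0)=0$ gives $c^2=\eta_1^2-\eta_2^2<0$, a contradiction. So $\p_\vartheta P(\zeta^0)\ne0$, as required.

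\smallskip\noindent{\it Case 4: $\zeta^0\in i\R^2\setminus\{0\}$.} Then $\nabla P(\zeta^0)=iV$ with $V\in\R^2\setminus\{0\}$, and $\Im P(\zeta)=-s\,\eta\cdot V+\mathrm o(s)$. If $\eta\cdot V\ne0$, then $t=\mathrm o(|P|)$ and $Q$ is constant. If $\eta\cdot V=0$, then $\p_\eta Q=0$, and $\vartheta\cdot V\ne0$ by admissibility.\fin

\noindent\textbf{Proof of Proposition \ref{rellich}.} We use parameters $\tau$ (small), $K$ (large), $R$ (large in terms of $\tau$, $K$ and $u$), and an arbitrary $L\ge R$. In Steps 1--4, the constants $C$, and those implied by $\mathrm O$ and $\simeq$, do not depend on these parameters.

\smallskip\noindent{\it Step 1: the weight.} For $j\in\Z/2N\Z$ and $n=1,2,3$, consider the enlarged quadrants
\[
\Sigma_j^n:=\Big\{j\frac\pi2-\frac{n\pi}{48}<\phi<(j+1)\frac\pi2+\frac{n\pi}{48}\Big\}.
\]
On $\Sigma_j^3$ we fix a branch $x=2w(1+\mathrm o(1))$. It is a bi-Lipschitz chart for large $r$. Put
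\[
\rho_j:=\pm x_1\pm4x_2+|x|,
\]
with the signs of $\cos\phi$ and $\sin\phi$ in the $j$-th quadrant. Then $|x|\le\rho_j\le6|x|$. The direction of $\nabla\rho_j(x)$ and a unit vector orthogonal to $x$ form an admissible pair.

At each point, let $\rho$ be the largest of those $\rho_j$ for which $\Sigma_j^1$ contains the point. For large $r$ we have $\rho_j\le\rho$ on all of $\Sigma_j^3$, because on $\Sigma_j^3\setminus\Sigma_j^1$ the function of the adjacent quadrant is larger. Define
\[
\Gamma(0)=0,\qquad\Gamma'(\rho):=\tau\min\big\{(L/\rho)^{1/K^2},\,L/\rho\big\},\qquad\psi_j:=\Gamma(\rho_j),\qquad\psi:=\Gamma(\rho).
\]
The weight $\ex^\psi$ has polynomial growth. We have $\rho|\Gamma''|\le\Gamma'$ almost everywhere, $\rho|\Gamma''|\le K^{-2}\Gamma'$ for $\rho<L$, and $\rho\Gamma'\ge\tau\min\{\rho,L\}$.

Fix $x_0\in\Sigma_j^2\cap\{r\ge R\}$. Write $\nabla\psi_j(x_0)=s\eta$ with $s>0$ and $|\eta|=1$. Let $\vartheta\perp x_0$ be a unit vector, and set
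\[
t^2:=\Gamma'(\rho_j(x_0))/|x_0|,\qquad y:=x-x_0,\qquad B:=\{|y|<K/t\}.
\]
Then $s/t\simeq t|x_0|\ge C^{-1}\sqrt{\tau R}$, which is as large as we wish. On $B$,
\begin{equation}\label{taylor}
\rho_j=\rho_j(x_0)+\nabla\rho_j(x_0)\cdot y+\frac{(\vartheta\cdot y)^2}{2|x_0|}+\mathrm O\Big(\frac{|y|^3}{|x_0|^2}\Big).
\end{equation}
For $g\in C_c^\infty(B)$, put
\[
\mathcal N_t(g):=\min\{t,1\}^4|\mathcal Dg|^2+\sum_\gamma t^{2|\gamma|}|P^{(\gamma)}g|^2,\qquad\mathcal M_t(g):=\sum_{n\ge1}t^{2n}|(\p_\eta^nP)g|^2.
\]

\smallskip\noindent{\it Step 2: quadratic weights.} Let $\psi_0:=\omega\cdot y+\frac12t^2(\vartheta\cdot y)^2$, where $\omega\in\R^2$ and $|\omega-s\eta|\le CKt$. We claim that
\begin{equation}\label{quad}
\int\ex^{2\psi_0}\mathcal N_t(g)\le C\int\ex^{2\psi_0}|Pg|^2,\qquad\int\ex^{2\psi_0}\mathcal M_t(g)\le C\eps^2\int\ex^{2\psi_0}|Pg|^2,
\end{equation}
the second inequality holding when $s\le\delta(\eps)$.

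On $B$,
\[
\ex^{2\psi_0}\simeq\int_{-2K}^{2K}\ex^{2(\omega+t\xi\vartheta)\cdot y}\,\ex^{-\xi^2}d\xi.
\]
For each of these linear weights we apply Plancherel's theorem and Lemma \ref{symbol}. This gives
\[
\int\ex^{2\psi_0}\mathcal N_t(g)\le C\sum_{n\ge0}t^{2n}\int\ex^{2\psi_0}|(\p_\vartheta^nP)g|^2,
\]
and also $\int\ex^{2\psi_0}\mathcal M_t(g)\le C\eps^2\int\ex^{2\psi_0}\mathcal N_t(g)$ when $s\le\delta(\eps)$.

The last sum is at most $C\int\ex^{2\psi_0}|Pg|^2$ by Tr\`eves' inequality, whose proof we recall. In one variable $\xi$, integration by parts gives
\[
\int\ex^{t^2\xi^2}|g'-cg|^2\ge t^2\int\ex^{t^2\xi^2}|g|^2\qquad\text{for all }c\in\C.
\]
For a polynomial $Q$ with roots $c_i$, we have $Q'=\sum_iQ/(\cdot-c_i)$. Hence $t\|Q'g\|\le\deg Q\,\|Qg\|$ in this weighted norm. We iterate this, after conjugating away $\omega\cdot y$ and taking the Fourier transform in the direction orthogonal to $\vartheta$. This proves (\ref{quad}).

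\smallskip\noindent{\it Step 3: the weight $\psi_j$.} We claim that, for $\tau$ small enough,
\begin{equation}\label{carl}
\int\ex^{2\psi_j}\mathcal N_t(g)\le C\int\ex^{2\psi_j}|Pg|^2\qquad\text{for all }g\in C_c^\infty(B).
\end{equation}
If $\rho_j(x_0)\le L/2$, then $|\Gamma''(\rho_j)|\le Ct^2/K^2$ on $B$. By (\ref{taylor}), $\psi_j=\psi_j(x_0)+\psi_0+\mathrm O(1)$ on $B$, with $\omega=s\eta$. So (\ref{carl}) follows from (\ref{quad}).

If $\rho_j(x_0)>L/2$, then $s\le12\tau$, and $|\Gamma''(\rho_j)|\le Ct^2$ on $B$. Take a partition of unity of the form $\chi_i=\chi(t\,\eta\cdot y-i)$, $i\in\Z$, with $\chi\in C_c^\infty(\R)$. On $B\cap\mathrm{supp}\,\chi_i$, the function $\rho_j$ varies by $\mathrm O(1/t)$. There, $\Gamma$ may be replaced up to $\mathrm O(1)$ by an affine function, whose slope is $\Gamma'(\rho_j(x_0))+\mathrm O(Kt)$. By (\ref{taylor}), $\psi_j$ is then the sum of a constant, a weight $\psi_0$ as in Step 2, and $\mathrm O(1)$.

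We apply (\ref{quad}) to each $\chi_ig$ and sum. With $\mathcal I:=\sum_i\int\ex^{2\psi_j}|P(\chi_ig)|^2$ and $12\tau\le\delta(\eps)$, we obtain
\[
\int\ex^{2\psi_j}\mathcal N_t(g)\le C\mathcal I,\qquad\int\ex^{2\psi_j}\mathcal M_t(g)\le C\eps^2\mathcal I.
\]
Leibniz' formula gives $\mathcal I\le C\int\ex^{2\psi_j}(|Pg|^2+\mathcal M_t(g))$. We fix $\eps$, and then $\tau$, so small that the last term is absorbed. This proves (\ref{carl}).

\smallskip\noindent{\it Step 4: summation.} Apply (\ref{carl}) to the product of $u$ with a standard cut-off of $B$, equal to $1$ on the concentric disk $\frac12B$. Since $|x_0|\min\{t,1\}$ is large, the hypothesis on $u$ gives $|Pu|^2\le K^{-2}\mathcal N_t(u)$ on $B$. By Leibniz' formula,
\[
\int_{\frac12B}\ex^{2\psi_j}\mathcal N_t(u)\le CK^{-2}\int_B\ex^{2\psi_j}\mathcal N_t(u).
\]
The radius $K/t$ is much smaller than $|x_0|$. Hence $B\subset\Sigma_j^3\cap\{r\ge R/2\}$, and on $B$ the number $t$ is comparable to the function $t_*:=(\Gamma'(r)/r)^{1/2}$.

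Multiply by $(t/K)^2$, integrate over $x_0\in\Sigma_j^2\cap\{r\ge R\}$, and sum over $j$. We have $\psi_j\le\psi$ on $\Sigma_j^3$, and each point lies in some $\Sigma_j^1$ for which $\psi_j=\psi$ at that point. Fubini's theorem therefore gives
\[
\int_{r\ge2R}\ex^{2\psi}\mathcal N_{t_*}(u)\le CK^{-2}\int_{r\ge R/2}\ex^{2\psi}\mathcal N_{t_*}(u).
\]
Both sides are finite, because $u$ decreases rapidly. We fix $K$ with $CK^{-2}\le\frac12$, and then $R$. For every $L\ge R$, we obtain
\[
\int_{r\ge2R}\ex^{2\psi}\mathcal N_{t_*}(u)\le\int_{R/2\le r\le2R}\ex^{2\psi}\mathcal N_{t_*}(u).
\]

\smallskip\noindent{\it Step 5: conclusion.} Let $L\to\infty$. On any fixed bounded set, $\psi$ is eventually a fixed positive multiple of $L^{1/K^2}\rho^{1-1/K^2}$, while $t_*\ge1$ grows only like a power of $L$. The last inequality thus forces $u=0$ almost everywhere on the set where $\rho>\sup_{r\le2R}\rho$.\fin

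\end{document}
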